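# Non-invariant holomorphic volume forms on solvmanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find normal forms for all pairs $(\mathfrak g,J)$ underlying six-dimensional complex solvmanifolds with a non-invariant holomorphic volume form, and determine exactly which parameters and lattices occur. For each such manifold we compute the least degree of a cover that is biholomorphic to a solvmanifold with an invariant holomorphic volume form. It is $1$, $2$ or $\infty$, and $\infty$ occurs for small deformations of the Nakamura manifold. The proofs use no computer algebra and rest on a structure theorem valid in every dimension. That theorem also shows that every complex solvmanifold with torsion canonical bundle has universal cover $\mathbb C^n$.

## 1. Introduction

A *complex solvmanifold* is a quotient $X=(\Gamma\backslash G,J)$, where $G$ is a simply connected solvable Lie group of dimension $2n$, $\Gamma$ is a lattice, and $J$ is a left-invariant complex structure. The Lie algebra $\mathfrak g$ is then unimodular. Put
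$$\theta(x)=-\tfrac12\operatorname{tr}(J\operatorname{ad}x),$$
which is $-\frac12$ times the Koszul form. When $d\theta=0$, let $\Theta:G\to\mathbb R$ be the homomorphism with differential $\theta$.

Call a compact complex manifold *standard* if it is biholomorphic to a complex solvmanifold with an invariant holomorphic volume form. Let $\iota(X)\in\{1,2,\dots,\infty\}$ be the least degree of a standard unramified cover of $X$.

### Known results

Andrada and Tolcachier [AT] proved that $X$ has an invariant holomorphic volume form if and only if $\theta=0$. They also proved that $d\theta=0$ whenever $K_X$ is torsion.

For $n=3$, the non-nilpotent Lie algebras with $\theta=0$ were listed by Fino, Otal and Ugarte [FOU], with one addition in [T]. Using computer algebra, Tolcachier [T] proved that if $K_X$ is trivial and $G$ is not nilpotent, then $\mathfrak g$ is on this list or among 21 further algebras and families. He studies one complex structure on each of the latter, and constructs lattices for some values of the parameters. He deduces that $\theta=0$ if $n=3$, $K_X$ is trivial and $G$ is completely solvable.

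The motivating question of [T] is whether solvmanifolds with trivial canonical bundle are standard. One non-standard example is found there, and it is doubly covered by a nilmanifold. Examples on six other algebras or families are left undecided.

As for universal covers, $(G,J)\cong\mathbb C^n$ when $G$ is nilpotent, by Hasegawa, Rollenske, Sillari, Tomassini and Wehler [HRSTW]. Kanda [K] showed that the universal cover of a general complex solvmanifold need not be Stein.

### New results

Write $\omega^{j\bar k}=\omega^j\wedge\bar\omega^k$. In the table, $\eta,\omega^1,\omega^2$ is a basis of $(1,0)$-forms, and $\lambda_1,\lambda_2$ are closed complex 1-forms with
$$\lambda_1+\lambda_2=i\theta\ne0 .$$
In rows A3, B1, B2 and B3 we also require $\theta=\operatorname{Re}\eta$. The constants satisfy $\epsilon\in\{0,1\}$, $h_j\in\{0,\pm1\}$ and $h,v_j\in\mathbb C$.

| | $d\eta$ | $d\omega^1+\lambda_1\wedge\omega^1$ | $d\omega^2+\lambda_2\wedge\omega^2$ | conditions |
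|---|---|---|---|---|
| A1 | $0$ | $\epsilon\,\eta\wedge\bar\eta$ | $0$ | $0\ne\lambda_j\in\langle\eta,\bar\eta\rangle$ |
| A2 | $0$ | $\epsilon\,\eta\wedge\bar\eta+h\,\omega^{2\bar2}$ | $0$ | $\lambda_1=0$ |
| A3 | $h_1\omega^{1\bar1}+h_2\omega^{2\bar2}$ | $0$ | $0$ | $\lambda_1=i\kappa\theta$, $\kappa\in\mathbb R\setminus\{0,1\}$ |
| B1 | $h_1\omega^{1\bar1}$ | $0$ | $\beta\wedge\omega^1$ | $\lambda_1=\lambda_2$, $0\ne\beta\in\langle\eta,\bar\eta\rangle$ |
| B2 | $\pm i(\omega^{1\bar2}-\omega^{2\bar1})$ | $0$ | $\theta\wedge\omega^1$ | $\lambda_1=\lambda_2$ |
| B3 | $\omega^{1\bar2}+\omega^{2\bar1}$ | $0$ | $0$ | $\lambda_1=(\alpha+\frac i2)\theta$, $\alpha>0$ |
| C | $0$ | $\eta\wedge\bar\omega^2+v_1\,\eta\wedge\bar\eta$ | $v_2\,\eta\wedge\bar\eta$ | $\lambda_j\in\langle\eta,\bar\eta\rangle$, $\lambda_1-\bar\lambda_2=\eta$ |

One checks directly that each row defines a solvable unimodular Lie algebra with a complex structure and the indicated $\theta$. Its roots (see §2) are $0,0,\lambda_1,\bar\lambda_1,\lambda_2,\bar\lambda_2$. Its nilradical $\mathfrak n$ has codimension 1 or 2. Different entries may give isomorphic pairs. Put
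$$\mathcal U=\{u\in\mathbb C^*:\ (y-u)(y-\bar u)(y-u^{-1})(y-\bar u^{-1})\in\mathbb Z[y]\}.$$

**Theorem 1.** Let $n=3$ and $\theta\neq0$. The group $G$ has a lattice $\Gamma$ with $K_{\Gamma\backslash G}$ trivial if and only if $(\mathfrak g,J)$ is in the table and the following condition holds.

$(*)$ The space $\mathfrak g/\mathfrak n$ has a basis $\{x_1\}$ or $\{x_1,x_2\}$ with $e^{\lambda_1(x_1)}=e^{-\lambda_2(x_1)}\in\mathcal U$ and, in the second case, $e^{\lambda_1(x_2)}=e^{\lambda_2(x_2)}=1$.

The lattices with this property are exactly those with $\Theta(\Gamma)\subset2\pi\mathbb Z$.

Condition $(*)$ always holds in rows A2, B1 and B2. In row A3 it says that $\kappa\in\mathbb Q$. In row B3 it says that $2\cosh(2\pi m\alpha)\in\mathbb Z$ for some integer $m\ge1$.

**Theorem 2.** Let $X$ be a six-dimensional complex solvmanifold with trivial canonical bundle.

1. If $\theta=0$, or in rows A1–A3, then $\iota(X)=1$.
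2. In rows B1–B3, $\iota(X)=1$ if $\Theta(\Gamma)\subset4\pi\mathbb Z$, and $\iota(X)=2$ otherwise.
3. In row C, $\iota(X)=\infty$: no finite cover of $X$ is standard.

Theorem 1 replaces the necessary condition on $\mathfrak g$ in [T] by a necessary and sufficient condition on $(\mathfrak g,J,\Gamma)$. Theorem 2 answers the question of [T] for every six-dimensional complex solvmanifold, including the six undecided cases (§8).

Call $(\mathfrak g,J)$ *resonant* if some nonzero difference of two roots is of type $(1,0)$. This cannot happen if the nilradical has codimension one, since all roots are then multiples of one real form.

**Theorem 3.** Let $X=(\Gamma\backslash G,J)$ be a complex solvmanifold of any dimension $2n$.

1. If $d\theta=0$, in particular if $K_X$ is torsion, the universal cover of $X$ is biholomorphic to $\mathbb C^n$.
2. If $G$ is completely solvable and $d\theta=0$, then $\theta=0$. So a torsion canonical bundle is then trivialized by an invariant form.
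3. If $\Gamma$ is virtually nilpotent, then $X$ is finitely covered by a complex nilmanifold.
4. If $K_X$ is trivial and $(\mathfrak g,J)$ is not resonant, then $\iota(X)<\infty$.

Part 1 comes from Theorem 5 below, which extends the conclusion $(G,J)\cong\mathbb C^n$ of [HRSTW] from nilpotent groups to all solvable unimodular groups with $d\theta=0$. Part 2 removes the dimension restriction from the result of [T]. By Theorem 2, non-resonance cannot be dropped in part 4.

## 2. Preliminaries

Let $\mathfrak g$ be solvable and unimodular. Put $\mathfrak p=\mathfrak g^{1,0}$ and $\mathfrak q=\mathfrak g^{0,1}$, and let $\operatorname{pr}=\frac12(1-iJ)$ be the projection onto $\mathfrak p$. Then $i\theta(x)=\operatorname{tr}(\operatorname{pr}\circ\operatorname{ad}x)$. Hence, for $Z\in\mathfrak p$ and $Y\in\mathfrak q$,
$$i\theta(Z)=\operatorname{tr}(\operatorname{ad}Z|_{\mathfrak p}),\qquad i\theta(Y)=\operatorname{tr}(\operatorname{ad}Y|_{\mathfrak g_{\mathbb C}/\mathfrak q})=-\operatorname{tr}(\operatorname{ad}Y|_{\mathfrak q}).\tag{1}$$
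So a nonzero invariant $(n,0)$-form $\sigma$ satisfies $d\sigma=-i\theta\wedge\sigma$. If $d\theta=0$, then $\tau=e^{i\Theta}\sigma$ is a holomorphic volume form on $G$, as observed in [AT].

**Lemma 4.** $K_X$ is trivial if and only if $d\theta=0$ and $\Theta(\Gamma)\subset2\pi\mathbb Z$.

*Proof.* Under these conditions $\tau$ descends to $X$. Conversely, if $K_X$ is trivial, then $d\theta=0$ by [AT], and a holomorphic volume form lifts to $f\tau$ with $f$ holomorphic. Since $|f|$ is $\Gamma$-invariant, it attains a maximum. So $f$ is constant and $\tau$ is $\Gamma$-invariant. ∎

**Roots.** Fix a complete flag of ideals $\mathfrak a_0\subset\dots\subset\mathfrak a_{2n}=\mathfrak g_{\mathbb C}$. The characters $\mu_j$ of $\mathfrak g_{\mathbb C}$ on $\mathfrak a_j/\mathfrak a_{j-1}$ are the *roots*. They are closed 1-forms, they are permuted by conjugation, their sum is zero, and they span the annihilator of $\mathfrak n$. Let $I$ be the set of the $n$ indices $j$ with $\mathfrak q\cap\mathfrak a_j\neq\mathfrak q\cap\mathfrak a_{j-1}$. By (1),
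$$-i\theta|_{\mathfrak q}=\sum_{j\in I}\mu_j|_{\mathfrak q}.\tag{2}$$

A Cartan subalgebra of $\mathfrak g_{\mathbb C}$ maps onto the abelianization, so it separates the distinct roots. It gives a decomposition into generalized root spaces $\mathfrak g_{\mathbb C}=\bigoplus\mathfrak g_\mu$, where $\mathfrak g_0$ is the Cartan subalgebra and $[\mathfrak g_\mu,\mathfrak g_{\mu'}]\subset\mathfrak g_{\mu+\mu'}$. Closed 1-forms vanish on $\mathfrak g_\mu$ for $\mu\ne0$. All Cartan subalgebras of $\mathfrak g_{\mathbb C}$ are conjugate under inner automorphisms.

**Lattices.** We use the following classical theorems.

- (Mostow; [R, Ch. III].) If $N$ is the nilradical of $G$, then $\Gamma\cap N$ is a lattice in $N$, and the image of $\Gamma$ is a lattice in $G/N=\mathfrak g/\mathfrak n$.
- (Malcev; [R, Ch. II].) Lattices in a simply connected nilpotent group correspond, up to commensurability, to rational structures on its Lie algebra. The centre and the terms of the lower central series are rational. Isomorphisms of lattices extend uniquely to the groups.
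- (Auslander [A].) Let $U$ be simply connected and nilpotent, and let $T\subset\operatorname{Aut}U$ be compact. If $\Gamma\subset U\rtimes T$ is discrete and cocompact, then $\Gamma\cap U$ is a lattice in $U$ and has finite index in $\Gamma$.

By the first two, $\operatorname{Ad}\gamma$ has integral characteristic polynomial for every $\gamma\in\Gamma$.

## 3. The structure theorem

Let $G_{\mathbb C}$ be the simply connected group with Lie algebra $\mathfrak g_{\mathbb C}$, and let $P,Q$ be the connected subgroups with Lie algebras $\mathfrak p,\mathfrak q$. The natural map $G\to G_{\mathbb C}/Q$, introduced by Snow [Sn], is a local biholomorphism.

Given a Cartan subalgebra and $\nu\in\mathfrak q^*$, put $E_\nu=\bigoplus_{\mu|_{\mathfrak q}=\nu}\mathfrak g_\mu$. Call the Cartan subalgebra *adapted* if $\mathfrak q=\bigoplus_\nu(\mathfrak q\cap E_\nu)$.

**Theorem 5.** For a simply connected solvable unimodular group $G$ with a left-invariant complex structure, the following are equivalent.

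(a) $d\theta=0$.

(b) The map $G\to G_{\mathbb C}/Q$ is a biholomorphism.

(c) $\mathfrak g$ has a Cartan subalgebra whose complexification is adapted.

In this case $(G,J)\cong\mathbb C^n$, and $i\theta$ is a sum of $n$ roots.

*Proof.* **(a)⇒(b).** Extend $\Theta$ to a holomorphic homomorphism $G_{\mathbb C}\to\mathbb C$, and consider the holomorphic function
$$F(g)=\det(\operatorname{pr}\circ\operatorname{Ad}g|_{\mathfrak p}),\qquad g\in G_{\mathbb C}.$$
(It is an analogue of the determinant used by Helmstetter [H] to detect completeness of left-symmetric algebras.) By (1), $F(qp)=e^{i\Theta(q)}e^{i\Theta(p)}$ for $q\in Q$ and $p\in P$. Since $QP$ is open, $F=e^{i\Theta}$ everywhere. So $F$ has no zeros, which means that $\mathfrak q\oplus\operatorname{Ad}(g)\mathfrak p=\mathfrak g_{\mathbb C}$ for all $g$.

Every double coset $QgP$ is therefore open, so there is only one. The multiplication map $Q\times P\to G_{\mathbb C}$ is then a covering, and hence a biholomorphism. It follows that $G_{\mathbb C}/Q\cong P$. Moreover $P\cong\mathbb C^n$, since $P$ is a simply connected solvable complex Lie group.

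Let $G^*$ be the fixed group of the conjugation of $G_{\mathbb C}$. Its Lie algebra is $\mathfrak g$, and $G^*\cap Q\subset P\cap Q=\{e\}$. Given $g\in G_{\mathbb C}$, write $g^{-1}\bar g=qp$. The left side is fixed by $x\mapsto\bar x^{-1}$, so $qp=\bar p^{-1}\bar q^{-1}$. Uniqueness of the factorization gives $p=\bar q^{-1}$. Thus
$$g^{-1}\bar g=q\bar q^{-1},\qquad\text{that is,}\qquad gq\in G^*.\tag{3}$$
So $G^*\to G_{\mathbb C}/Q$ is a bijective local diffeomorphism. In particular $G^*$ is connected and simply connected, and hence equals $G$.

**(b)⇒(c).** We first construct an adapted Cartan subalgebra of $\mathfrak g_{\mathbb C}$. Choose $Y\in\mathfrak q$ separating the distinct restrictions $\mu_j|_{\mathfrak q}$, and let $V_a$ be the generalized eigenspaces of $\operatorname{ad}Y$. Then $\mathfrak q=\bigoplus(\mathfrak q\cap V_a)$.

The space $V_0$ maps onto the abelianization, so it contains an element $R$ separating the distinct roots. This element is regular. Its generalized eigenspaces are therefore the root spaces of a Cartan subalgebra $\mathfrak c'$.

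Each $V_a$ is invariant under $\operatorname{ad}R$. The filtration $V_a\cap\mathfrak a_j$ shows that the eigenvalues of $\operatorname{ad}R$ on $V_a$ are the $\mu_j(R)$ with $\mu_j(Y)=a$. Hence $V_a=\bigoplus_{\mu(Y)=a}\mathfrak g_\mu$, and $\mathfrak c'$ is adapted.

Now $\mathfrak c'=\operatorname{Ad}(g)(\mathfrak c_0)_{\mathbb C}$ for some Cartan subalgebra $\mathfrak c_0\subset\mathfrak g$ and some $g\in G_{\mathbb C}$. By (b), $g=qk$ with $q\in Q$ and $k\in G$. Conjugation by $Q$ preserves adaptedness. So $\operatorname{Ad}(q^{-1})\mathfrak c'=(\operatorname{Ad}(k)\mathfrak c_0)_{\mathbb C}$ is adapted.

**(c)⇒(a).** The spaces $\mathfrak q\cap\mathfrak a_j$ are graded by the $E_\nu$, and the jump at $j\in I$ has degree $\mu_j|_{\mathfrak q}$. So (2) gives
$$\sum_\nu\dim(\mathfrak q\cap E_\nu)\,\nu=-i\theta|_{\mathfrak q}.$$
Decompose a generator $\xi$ of $\Lambda^n\mathfrak q\subset\Lambda^n\mathfrak g_{\mathbb C}$ into generalized weight vectors. Each weight $\chi$ that occurs is a sum of $n$ roots, and $\chi|_{\mathfrak q}=-i\theta|_{\mathfrak q}$ by the last formula.

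Since $\xi\wedge\bar\xi\ne0$ and $\mathfrak g$ is unimodular, two of these weights, possibly equal, satisfy $\chi+\bar\chi'=0$. Then $\chi|_{\mathfrak p}=-\bar\chi'|_{\mathfrak p}=-i\theta|_{\mathfrak p}$. Hence $\chi=-i\theta$. So $\theta$ is closed, and $i\theta=\bar\chi$ is a sum of $n$ roots. ∎

**Corollary 6.** If $d\theta=0$ and $(\mathfrak g,J)$ is not resonant, then $\mathfrak g$ has a Cartan subalgebra all of whose root spaces are $J$-invariant. The roots occurring in $\mathfrak p$ add up to $i\theta$.

*Proof.* Each nonzero $E_\nu$ is a single root space. So $\mathfrak q$, and by conjugation $\mathfrak p$, is the sum of its intersections with the root spaces. In the proof above, $\xi$ then has the single weight $-i\theta$. ∎

## 4. Modifications and the proof of Theorem 3

We use the classical modification of a solvable group by a torus; see [CFK] for its use with complex structures. It requires the torus to preserve $J$, and Corollary 6 supplies such a torus.

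Let $T\subset\operatorname{Aut}(G,J)$ be a compact torus, and let $\rho:G\to T$ be a homomorphism with $\rho\circ t=\rho$ for all $t\in T$. Then
$$G^\rho=\{L_g\circ\rho(g):g\in G\}$$
is a solvable group of biholomorphisms acting simply transitively on $G$. Its Lie algebra is $\mathfrak g$ with the bracket $[x,y]+\dot\rho(x)y-\dot\rho(y)x$.

**Lemma 7.** Suppose that $K_X$ is trivial. Let $r:\mathbb R/2\pi\mathbb Z\to\operatorname{Aut}(\mathfrak g,J)$ be a circle action with $r(t)^*\theta=\theta$ and $r(t)^*\sigma=e^{imt}\sigma$, where $m\ge1$. Put $\Gamma_m=\Gamma\cap\Theta^{-1}(2\pi m\mathbb Z)$. Then $\Gamma_m\backslash G$ is standard, and its degree over $X$ divides $m$.

*Proof.* Take $\rho(g)=r(-\Theta(g)/m)$. Since $L_g^*\tau=e^{i\Theta(g)}\tau$, the group $G^\rho$ preserves $\tau$. It contains $\Gamma_m$ as a lattice. The degree divides $m$ by Lemma 4. ∎

In the situation of Corollary 6, let $\dot s(x)$ be the real derivation acting on $\mathfrak g_\mu$ by $i\operatorname{Im}\mu(x)$. It integrates to a homomorphism $s:G\to\operatorname{Aut}(\mathfrak g,J)$. The closure $T$ of $s(G)$ is a compact torus that fixes all closed 1-forms, and
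$$\det(s(g)|_{\mathfrak p})=e^{i\Theta(g)}.\tag{4}$$

**The nilshadow.** Suppose that all roots are imaginary. An imaginary form is determined by its restriction to $\mathfrak q$. So $(\mathfrak g,J)$ is not resonant, and $d\theta=0$ by (2). Thus $s$ and $T$ are defined.

Let $U=G^\rho$ with $\rho(g)=s(g)^{-1}$. In its Lie algebra $\mathfrak u$, the adjoint operator of $x$ maps into $[\mathfrak g,\mathfrak g]$. On that subspace it equals $\operatorname{ad}x-\dot s(x)$, which is strictly triangular for the flag $(\mathfrak a_j)$. So $U$ is nilpotent.

Identify $U$ with the manifold $G$ by $u\mapsto u(e)$. Then $J$ is left-invariant on $U$, and $T$ acts by automorphisms of $U$. The group $G$ becomes a closed cocompact subgroup of $U\rtimes T$, in which $g$ has linear part $s(g)$. By Auslander's theorem, $\Gamma\cap U$ is a lattice in $U$ of finite index in $\Gamma$.

*Proof of Theorem 3.* Part 1 is contained in Theorem 5. In part 2 all roots are real, so $i\theta$ is real and $\theta=0$.

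In part 3, a nilpotent subgroup $\Gamma_1$ of finite index acts unipotently on $\mathfrak n$, because $\Gamma_1\cap N$ is a lattice in $N$. The real part of any root therefore integrates to a homomorphism $G\to\mathbb R$ vanishing on the cocompact subgroup $\Gamma_1$. So all roots are imaginary, and $(\Gamma\cap U)\backslash U$ is the required cover.

In part 4 we may assume $\theta\ne0$. By (4), the determinant is a nontrivial character of $T$. Some circle in $T$ then satisfies the hypothesis of Lemma 7. ∎

## 5. Normal forms in dimension six

Assume that $n=3$, that $G$ has a lattice, that $d\theta=0$, and that $\theta\ne0$. We show that $(\mathfrak g,J)$ is in the table.

### 5.1 A linear algebra lemma

In the main cases we will have a $(1,0)$-form $\eta$, its real kernel $W$, and $Z\in\mathfrak p$ with $\eta(Z)=1$, such that:

- all roots vanish on $W$, and $[Z,\bar Z]\in W_{\mathbb C}$;
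- $\operatorname{ad}Z$ and $\operatorname{ad}\bar Z$ preserve $W_{\mathbb C}$ and commute on it.

For $w\in W^{1,0}\cong\mathbb C^2$ write
$$[Z,w]=aw,\qquad[\bar Z,w]=bw+\overline{Mw},$$
where $a,b$ are linear endomorphisms of $W^{1,0}$ and $M$ is an antilinear one.

**Lemma 8.** The maps $a,b$ commute. The eigenvalues $\lambda_1,\lambda_2\in\langle\eta,\bar\eta\rangle$ of $a\eta+b\bar\eta$ satisfy $\lambda_1+\lambda_2=i\theta$, and the roots are $0,0,\lambda_j,\bar\lambda_j$.

If $M\ne0$, there are common eigenvectors $w_1,w_2$ with $Mw_1=0$ and $Mw_2=-w_1$. In that case $\lambda_1-\bar\lambda_2$ is a nonzero multiple of $\eta$.

*Proof.* Commutation of $\operatorname{ad}Z$ and $\operatorname{ad}\bar Z$ gives
$$[b,a]=M^2,\qquad bM=Ma.$$
Unimodularity gives $\operatorname{tr}a+\overline{\operatorname{tr}b}=0$. By Theorem 5, the nonzero real form $\theta$ vanishes on $W$. So (1) gives $\operatorname{tr}a=i\theta(Z)\neq0$.

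If $M$ were invertible, then $\operatorname{tr}b=\overline{\operatorname{tr}a}$, which would force $\operatorname{tr}a=0$. So $M$ has rank at most one. If its image is $\mathbb Cw_1$ and $Mw_1=kw_1$, then $|k|^2=\operatorname{tr}M^2=0$. Hence $M^2=0$ and $[a,b]=0$.

If $M\neq0$, the relation $bM=Ma$ shows that $a$ and $b$ preserve the line $\ker M=\operatorname{im}M$. In all cases the action on $W_{\mathbb C}$ is therefore triangular, which gives the list of roots. The trace identities give $\lambda_1+\lambda_2=i\theta$.

Let $M\ne0$, and let $\lambda_1$ be the eigenvalue on $\ker M$. Then $bM=Ma$ gives $\lambda_1(\bar Z)=\overline{\lambda_2(Z)}$, so $\lambda_1-\bar\lambda_2\in\mathbb C\eta$. The imaginary part of this $(1,0)$-form is $\theta\ne0$, so its real part is also nonzero. Thus $\lambda_1\ne\lambda_2$, and $a,b$ are simultaneously diagonalizable. Rescaling $w_1$ gives $Mw_2=-w_1$. ∎

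### 5.2 The resonant case

The span of the roots contains a nonzero $(1,0)$-form $\eta$ and its conjugate. So $k=\operatorname{codim}\mathfrak n\ge2$. At most $6-k$ roots are nonzero, and their sum is zero, so $k\le5-k$. Hence $k=2$ and $\mathfrak n=\ker\eta$.

We claim that $\mathfrak n$ is abelian. Otherwise it is $\mathfrak h_3\oplus\mathbb R$ or filiform, and its centre and lower central series provide nested rational ideals of dimensions 1 and 2. The lattice acts on these with determinant $\pm1$, so $\mathfrak g$ acts on them with trace zero. Then at most two roots are nonzero. Their sum is zero, which contradicts $k=2$.

So Lemma 8 applies with $W=\mathfrak n$. If $M\ne0$, normalize $\eta=\lambda_1-\bar\lambda_2$. The coframe dual to $Z,w_1,w_2$ satisfies row C.

Suppose $M=0$. By resonance the roots are not all imaginary, so $\operatorname{Re}\lambda_1=-\operatorname{Re}\lambda_2\ne0$. Diagonalizing $a$ and $b$ gives
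$$d\omega^j=-\lambda_j\wedge\omega^j+v_j\,\eta\wedge\bar\eta .$$
Adding a multiple of $\eta$ to $\omega^j$ removes $v_j$, unless $\lambda_j\in\mathbb C\eta$. This exception cannot hold for both $j$, since $\lambda_1+\lambda_2=i\theta$. After reordering and rescaling we obtain A1.

### 5.3 The non-resonant case

Take a Cartan subalgebra $\mathfrak c$ as in Corollary 6. The roots occurring in $\mathfrak p$ are $0,\lambda_1,\lambda_2$, with $\lambda_1+\lambda_2=i\theta$.

**Suppose $\lambda_1=0$.** Then $\mathfrak c$ is a four-dimensional nilpotent Lie algebra with a complex structure. By [Sa], it has a $(1,0)$-coframe with $d\eta=0$ and $d\omega^1=\epsilon\,\eta\wedge\bar\eta$. Extend these forms by zero on the other root spaces. The root grading gives
$$d\eta=h'\omega^{2\bar2},\qquad d\omega^1=\epsilon\,\eta\wedge\bar\eta+h\,\omega^{2\bar2},\qquad d\omega^2=-i\theta\wedge\omega^2 .$$
The identity $d^2\omega^1=0$ gives $\epsilon h'=0$. If $\epsilon=0$, a linear change of $\eta,\omega^1$ makes $h'=0$. This is A2.

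**Suppose $\lambda_1,\lambda_2\ne0$.** Then $\mathfrak c$ is abelian of dimension two. Let $W$ be the real form of the sum of the nonzero root spaces. Let $\eta$ be the $(1,0)$-form with real part $\theta$, so that $W=\ker\eta$. Lemma 8 applies with $Z\in\mathfrak c_{\mathbb C}$, and non-resonance gives $M=0$.

We claim that $[W,W]\subset\mathfrak c$. If $\operatorname{Re}\lambda_1\ne0$, all nonzero roots have real part $\pm\operatorname{Re}\lambda_1$, so none of them is a sum of two nonzero roots. If the roots are imaginary, such a relation requires the nonzero roots to be $\pm\nu,\pm2\nu$, with one-dimensional root spaces. Then $[\mathfrak g_\nu,\mathfrak g_\nu]=0$. If $[\mathfrak g_{2\nu},\mathfrak g_{-\nu}]$ were nonzero, conjugation would give $[\mathfrak g_{2\nu},[\mathfrak g_{-2\nu},\mathfrak g_\nu]]=\mathfrak g_\nu$, contradicting the nilpotency of $\mathfrak n$. This proves the claim.

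The form $d\eta$ is imaginary and has no $(0,2)$-part, so it is of type $(1,1)$. In a suitable basis,
$$d\eta=\sum h_{jk}\,\omega^{j\bar k},\qquad d\omega^1=-\lambda_1\wedge\omega^1,\qquad d\omega^2=-\lambda_2\wedge\omega^2+\beta\wedge\omega^1 .$$
Here $\beta\in\langle\eta,\bar\eta\rangle$ vanishes unless $\lambda_1=\lambda_2$. The matrix $(h_{jk})$ is Hermitian, and $h_{jk}=0$ unless $\lambda_j+\bar\lambda_k=0$. There are three cases.

- *$\beta=0$ and $d\eta=0$.* This is A1.

- *$\beta=0$ and $d\eta\ne0$.* All closed 1-forms are multiples of $\theta$, and so are the $\lambda_j$. If the $\lambda_j$ are imaginary, then $(h_{jk})$ is diagonal, or can be diagonalized because $\lambda_1=\lambda_2$. This gives A3. Otherwise $h_{11}=h_{22}=0$ and $\lambda_2=-\bar\lambda_1$, which gives B3.

- *$\beta\ne0$.* The identities $d^2\eta=0$ and $d^2\omega^2=0$ read
$$h_{22}=0,\qquad h_{12}\bar\beta+h_{21}\beta=0,\qquad d\beta\wedge\omega^1=0.$$
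If $h_{12}=0$ we obtain B1. Otherwise $\beta\in\mathbb C\theta$, and rescaling $\omega^2$ gives $\beta=\theta$. Then $h_{12}$ is imaginary, and a common rescaling of $\omega^1,\omega^2$ gives $h_{12}=\pm i$. Adding a multiple of $\omega^1$ to $\omega^2$ removes $h_{11}$. This is B2.

## 6. Proof of Theorem 1

By Lemma 4 and §5, it remains to show that a pair in the table has a lattice with $\Theta(\Gamma)\subset2\pi\mathbb Z$ if and only if $(*)$ holds.

**Necessity.** Let $\Lambda$ be the image of $\Gamma$ in $\mathfrak g/\mathfrak n$. On $\Lambda$ we have $e^{\lambda_1+\lambda_2}=1$. Since each $\operatorname{Ad}\gamma$ has integral characteristic polynomial, $e^{\lambda_1}(\Lambda)\subset\mathcal U$.

A compact subset of $\mathbb C^*$ meets $\mathcal U$ in a finite set, because the coefficients of the defining polynomials are then bounded. So $e^{\lambda_1}(\Lambda)$ is a discrete subgroup of $\mathbb C^*$ and has rank at most one. If $\Lambda$ has rank two, take $x_2\ne0$ in the kernel of $e^{\lambda_1}|_\Lambda$. In either case, choose $x_1\in\Lambda$ to complete a real basis.

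**Sufficiency.** Put $u=e^{\lambda_1(x_1)}$.

*Rows A1 and C.* Here $V=\ker\eta$ is an abelian ideal, and $\mathfrak g=\mathfrak c\ltimes V$ for a Cartan subalgebra $\mathfrak c\cong\mathbb R^2$. The action of $\mathfrak c$ on $V$ is semisimple; in row C this follows from $\operatorname{Re}\lambda_1\ne\operatorname{Re}\lambda_2$.

Lift the $x_j$ to $\mathfrak c$. If $\operatorname{codim}\mathfrak n=1$, take any nonzero $x_2\in\mathfrak c\cap\mathfrak n$. Then $e^{\operatorname{ad}x_2}|_V=1$. The map $e^{\operatorname{ad}x_1}|_V$ is semisimple with integral characteristic polynomial, so it is conjugate to a direct sum of integral companion matrices. It thus preserves a lattice $L\subset V$. Take $\Gamma=(\mathbb Zx_1+\mathbb Zx_2)\ltimes L$.

*Row B3.* Here $G=\mathbb R\ltimes H_5$, where $H_5$ is the Heisenberg group of the symplectic space $W=\ker\eta$. The number $u$ is real, and $u+u^{-1}\in\mathbb Z$. The map $e^{\operatorname{ad}x_1}$ acts by $u$ and $u^{-1}$ on two complementary Lagrangian planes of $W$. It is therefore symplectically conjugate to $A\oplus A$ with $A\in SL_2(\mathbb Z)$. So it preserves a lattice $\Delta=\mathbb Z^4\times\frac12\mathbb Z$ of $H_5$, in exponential coordinates. Take $\Gamma=\mathbb Zx_1\ltimes\Delta$.

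*Rows A2, A3, B1 and B2.* Here the $\lambda_j$ are rational multiples of $i\theta$. In A3 this follows from $(*)$, since elements of $\mathcal U$ of modulus one are roots of unity.

The equations of the nilshadow $\mathfrak u$ are obtained from the table by deleting the terms $\lambda_j\wedge\omega^j$. We claim that $\mathfrak u$ has a real coframe containing $\vartheta=\theta/2\pi$ with rational structure constants. Write $\zeta=\operatorname{Im}\eta$.

- In A3, use $\vartheta$, $\zeta$ and the real and imaginary parts of the $\omega^j$. In B2, do the same after dividing $\zeta$ and $\omega^2$ by $2\pi$.
- In B1, rescale $\omega^2$ and replace $\zeta$ by a real combination of $\zeta$ and $\theta$, to get $\beta\in\{\vartheta,\zeta,\zeta+i\vartheta\}$. A common rescaling of $\omega^1,\omega^2$ then makes $d\zeta$ rational.
- In A2, write $\eta=e^1+ie^2$ and $\omega^2=e^3+ie^4$. If $\theta\in\langle e^1,e^2\rangle$, first rescale $\eta$ so that $e^1=\vartheta$. After rescaling $\omega^2$, the plane $\langle\operatorname{Re}\omega^1,\operatorname{Im}\omega^1\rangle$ has a basis whose differentials are $(0,0)$, $(e^{12},0)$, $(e^{34},0)$, $(e^{12}\pm e^{34},0)$ or $(e^{12},e^{34})$. If $\theta\notin\langle e^1,e^2\rangle$, then $\vartheta$ can replace a closed member of this basis.

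So $U$ has a lattice $\Delta$ with $\Theta(\Delta)\subset2\pi\mathbb Z$. For a suitable $m$, the homomorphism $s$ is trivial on $\Theta^{-1}(2\pi m\mathbb Z)$. Then $\Delta\cap\Theta^{-1}(2\pi m\mathbb Z)$ is also a lattice in $G$. ∎

## 7. Proof of Theorem 2

In rows A1–A3, the rotation $\omega^2\mapsto e^{it}\omega^2$ preserves the structure equations and $\theta$. Lemma 7 with $m=1$ gives part 1.

In rows B1–B3, the rotation $(\omega^1,\omega^2)\mapsto e^{it}(\omega^1,\omega^2)$ satisfies Lemma 7 with $m=2$. So $\iota(X)\le2$, and $\iota(X)=1$ if $\Theta(\Gamma)\subset4\pi\mathbb Z$.

It remains to prove the lower bounds. In each case, suppose that $X$ is biholomorphic to $(\Gamma'\backslash G',J')$ with $\theta'=0$. Identify $\Gamma'$ with $\Gamma$ through a lift of the biholomorphism. In rows B1–B3 we assume that some $\gamma\in\Gamma$ has $\Theta(\gamma)=2\pi m$ with $m$ odd.

### 7.1 Rows B1 and B2

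We need the rigidity of holomorphic maps between nilmanifolds; compare [TM, Theorem 2.1]. We include a proof of the case we use.

**Lemma 9.** A lift $f:U\to U'$ of a biholomorphism between complex nilmanifolds is a $J$-preserving group isomorphism followed by a left translation.

*Proof.* For nilpotent groups, the bijection $Q\times P\to U_{\mathbb C}$ of §3 is a polynomial map of complex affine spaces, so its inverse is polynomial. By (3), the biholomorphism $U\to P\cong\mathbb C^n$ and its inverse are both real polynomial maps. The same holds for $U'$.

Let $\phi:U\to U'$ extend the isomorphism of lattices induced by $f$. The map $k(x)=\phi(x)^{-1}f(x)$ is invariant under the lattice, and hence bounded. So $f$ is an entire map of polynomial growth, and hence polynomial. Then $k$ is a bounded polynomial map, so it is constant. Thus $f(x)=k\cdot(k^{-1}\phi(x)k)$. ∎

The group $\Gamma$ is virtually nilpotent, so the roots of $\mathfrak g'$ are imaginary. By §4 we have $G\subset U\rtimes T$ and $G'\subset U'\rtimes T'$. Apply Lemma 9 to a common finite cover. We obtain an isomorphism $(U,J)\to(U',J')$ that conjugates $s(\gamma)$ to $s'(\gamma)$.

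Transport $T'$ by this isomorphism to a torus $S\subset\operatorname{Aut}(\mathfrak u,J)$. It contains $s(\gamma)$, which acts on $(\eta,\omega^1,\omega^2)$ as $\operatorname{diag}(1,-1,-1)$. By (4), $S$ has determinant one on $(1,0)$-forms.

The torus $S$ fixes a nonzero real 1-form, and hence its $(1,0)$-part. That part is fixed by $s(\gamma)$, so it is a multiple of $\eta$. Also, $S$ commutes with $s(\gamma)$, so it preserves $\langle\omega^1,\omega^2\rangle$.

On this plane the differential of $\mathfrak u$ is $\omega\mapsto\beta\wedge D\omega$, where $D\omega^2=\omega^1$ and $D\omega^1=0$, with $\beta=\theta$ in B2. Since $S$ fixes $\beta$, it commutes with $D$. Its elements are semisimple, so they act on the plane by scalars. Being connected and of determinant one, $S$ acts trivially. This contradicts $s(\gamma)\in S$.

### 7.2 Row B3

The element $\gamma$ acts on $\mathfrak n=\mathfrak h_5$ with eigenvalues $1,u,u,u^{-1},u^{-1}$, where $u=-e^{2\pi m\alpha}$. The eigenvalue 1 does not occur on $\mathfrak n/[\mathfrak n,\mathfrak n]$. So $[\Gamma,\Gamma]$ has finite index in $\Gamma\cap N$ and has Hirsch length five. It is discrete in the nilpotent group $[G',G']$, which has dimension at most five. It is therefore a lattice there.

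Hence the closed 1-forms on $\mathfrak g'$ are the multiples of a single real form $\varphi$, and $(\mathfrak g',J')$ is not resonant. By Malcev's theorem, $\gamma$ has the same five eigenvalues on $[\mathfrak g',\mathfrak g']$. Since $u<0$ and $u\ne-1$, four roots of $\mathfrak g'$ are neither real nor imaginary. By Corollary 6 and $\theta'=0$, the roots occurring in $\mathfrak p'$ are $0,\lambda,-\lambda$, with $\lambda$ neither real nor imaginary.

Let $\eta'$ be the $(1,0)$-form with real part $\varphi$. It vanishes on the nonzero root spaces, and $d\eta'$ is of type $(1,1)$, as in §5.3. For $\mu,\mu'\in\{0,\lambda,-\lambda\}$, the equality $\mu+\bar\mu'=0$ holds only if $\mu=\mu'=0$. The Cartan subalgebra is two-dimensional, and hence abelian. So $d\eta'=0$. This gives a closed 1-form independent of $\varphi$, a contradiction.

### 7.3 Row C

Every finite cover of $X$ is again in row C, so it suffices to show that $X$ is not standard. Regard $G$ and $G'$ as simply transitive groups of biholomorphisms of the universal cover $\widetilde X$, both containing $\Gamma$. The holomorphic volume form of $X$ is unique up to scale, so $G'$ preserves $\tau$.

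In row C we have $\theta=\operatorname{Im}\eta$ and $\operatorname{Re}\lambda_1=-\operatorname{Re}\lambda_2=\frac12\operatorname{Re}\eta$. Some element of $\Gamma$ therefore acts on $N\cong\mathbb R^4$ without the eigenvalue 1. So $L=[\Gamma,\Gamma]$ is a lattice in $N$, and $b_1(X)=2$.

**Step 1: $b_1(\mathfrak g')=2$.** We have $1\le b_1(\mathfrak g')\le b_1(X)=2$. Suppose that $b_1(\mathfrak g')=1$. Then $\mathfrak n'=[\mathfrak g',\mathfrak g']$ is the nilradical, $\mathfrak g'=\mathbb Rx\ltimes\mathfrak n'$, and $x$ induces an invertible map $D$ of $\mathfrak n'/[\mathfrak n',\mathfrak n']$. By Mostow's theorem, after rescaling $x$,
$$b_1(X)=1+\dim\ker(e^D-1).$$
The real operator $D$ has no real eigenvalue on this kernel, so the kernel has even dimension. This contradicts $b_1(X)=2$.

Thus $N'=[G',G']$ has dimension four and contains $L$ as a lattice. So $N'=L\otimes\mathbb R$.

**Step 2: $G'$ preserves $\eta$.** By Step 1, $\eta=\eta'+df$ on $X$, with $\eta'$ invariant under $G'$. For a $G'$-invariant vector field $Y$ of type $(0,1)$ we get $\eta'(Y)+Yf=0$. Integration against the invariant volume gives $\eta'(Y)=0$. So $f$ is holomorphic, and hence constant.

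Write $\eta=dz$ with $z:\widetilde X\to\mathbb C$ and $z(e)=0$. Both groups act on $z$ by translations. The fibres $F_z$ are the orbits of $N$, and also the orbits of $N'$.

**Step 3: periods.** The quotient $\tau/dz$ is a well-defined 2-form on each $F_z$. It is invariant under both $N$ and $N'$. Let
$$\Omega(z)\in H^2(L\backslash F_z,\mathbb C)=\Lambda^2\operatorname{Hom}(L,\mathbb C)$$
be its class. The pull-back of $\tau/dz$ by any orbit map $N\to F_z$ or $N'\to F_z$ is the constant form $\Omega(z)$.

Let $g'\in G'$ translate $z$ by $w$. It preserves $\tau/dz$, and it acts on $N'$ by conjugation as a real linear map. So for each $w\in\mathbb C$ there is a *real* operator $R_w$ with
$$\Omega(z+w)=R_w\,\Omega(z)\qquad\text{for all }z.\tag{5}$$

Now compute $\Omega$ using $G$. For $g\in F_z$, put $\omega^j_z=\omega^j\circ\operatorname{Ad}(g^{-1})|_{\mathfrak n}$. Taking $\sigma=\eta\wedge\omega^1\wedge\omega^2$, we have
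$$\Omega(z)=e^{i\operatorname{Im}z}\,\omega^1_z\wedge\omega^2_z .$$
As functions of $z$, the $\omega^j_z$ satisfy, by the structure equations,
$$d\omega_z^1=-\lambda_1\otimes\omega^1_z+dz\otimes\bar\omega^2_z,\qquad d\omega_z^2=-\lambda_2\otimes\omega_z^2 .$$
The second equation gives $\bar\omega_z^2\wedge\omega^2_z=e^{\operatorname{Re}z}\nu$, where $\nu=\bar\omega^2_0\wedge\omega^2_0$ is nonzero and imaginary. Since $\lambda_1+\lambda_2=i\operatorname{Im}dz$, we obtain
$$d\Omega=e^z\,dz\otimes\nu .$$
Differentiating (5) at $z=0$ gives $R_w\nu=e^w\nu$. For $w=i\pi/2$ this is impossible, since $R_w$ and $i\nu$ are real. ∎

## 8. Examples

**The cases left open in [T].** These are the manifolds constructed there with the value $t=\pi$ on
$$\mathfrak s_{5,8}^0\times\mathbb R,\quad \mathfrak s_{6,44},\quad \mathfrak s^0_{6,145},\quad \mathfrak s_{6,167},\quad \mathfrak s^\alpha_{6,165},\quad \mathfrak s_{6,228}^{-\beta,\beta,\gamma,-\gamma}.$$

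The first four algebras have imaginary roots, and a Cartan subalgebra acts non-semisimply on the nonzero root spaces. So they lie in rows B1 or B2. The fifth has non-imaginary roots and a non-abelian nilradical, so it lies in B3. In all five cases $\Theta(\Gamma)=2\pi\mathbb Z$. Hence $\iota=2$, and these manifolds are not standard.

The sixth has non-imaginary roots and an abelian $J$-invariant nilradical on which $J$ commutes with $\operatorname{ad}\mathfrak g$. It lies in A1, so this manifold is standard.

**A family with $\iota=\infty$.** Let $u>1$ satisfy $u+u^{-1}\in\mathbb Z$. Let $L_0\subset\mathbb R^2$ be a lattice invariant under $\operatorname{diag}(u,u^{-1})$. For fixed $t\in\mathbb C$, the maps
$$(z,w_1,w_2)\longmapsto\bigl(z+c,\ \ e^{c/2}w_1+a+t\,e^{z+c}\,\bar b,\ \ e^{-\bar c/2}w_2+b\bigr),\qquad(c,a,b)\in\mathbb C^3,$$
form a solvable group acting simply transitively on $\mathbb C^3$. Those with
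$$c\in(2\log u)\mathbb Z+4\pi i\mathbb Z,\qquad(a,b)\in L_0+iL_0$$
form a lattice that preserves $dz\wedge dw_1\wedge dw_2$. The quotients $X_t$ form a holomorphic family of complex solvmanifolds with trivial canonical bundle.

The manifold $X_0$ is Nakamura's complex parallelizable threefold [N], which is standard. For $t\ne0$, the invariant forms
$$\eta=dz,\qquad\omega^1=t^{-1}e^{-z/2}\,(dw_1-te^z\bar w_2\,dz),\qquad\omega^2=e^{\bar z/2}\,dw_2$$
satisfy row C with $\lambda_1=\eta/2$, $\lambda_2=-\bar\eta/2$ and $v_1=v_2=0$. So for every $t\neq0$, no finite cover of $X_t$ is biholomorphic to a solvmanifold with an invariant holomorphic volume form.
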